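\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}[1]{\lVert #1\rVert}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\thy}{\mathrm{th}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\call}{\mathsf{call}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\exit}{\mathsf{exit}}

\title{Bounding recursion schemes by finite sets of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ordinals definable in the trees of higher-order recursion
schemes. Let $\tau_k$ be a tower of $k$ $\omega$'s. The well-ordered frontiers
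of schemes of order $n$ are exactly the ordinals below $\tau_{n+2}$, and
scattered frontiers have Hausdorff rank below $\tau_{n+1}$. These bounds,
conjectured by Bloom and \'Esik, were known for safe schemes; we prove them for
all schemes. Finite sets interpretations in the same trees give exactly the
ordinals below $\tau_{n+3}$. The proof codes computations of order $n+1$ by
finite sets of nodes of a tree of order $n$. This coding also shows that nested
pushdown trees of every level have a decidable first-order theory, answering a
question of Kartzow.
\end{abstract}

\section{Introduction}

A class of finitely presented infinite structures is often measured by the
well-orders it contains. The ordinals presentable by automata on finite words
are those below $\omega^\omega$, and those presentable by automata on finite
trees are the ones below $\omega^{\omega^\omega}$ \cite{Del}. Huschenbett
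\cite{Hus} obtained the corresponding bound on the rank of tree-automatic linear
orders. Such results separate classes, and they show that particular structures
have no presentation.

Higher-order recursion schemes are another source of infinite structures. A
scheme is a simply typed functional program that produces a tree, and the
monadic second-order (MSO) theory of this tree is decidable \cite{Ong}. The
leaves, read from left to right, form a linear order called the frontier. Put
$\tau_1=\omega$ and $\tau_{k+1}=\omega^{\tau_k}$. The well-ordered frontiers of
schemes of order $0$ are the ordinals below $\tau_2$ \cite{BlC}. Bloom and
\'Esik \cite{BE10,BE11} proved that order $1$ gives the ordinals below $\tau_3$,
and that its scattered frontiers have Hausdorff rank below $\tau_2$. They
conjectured that each further order adds one $\omega$ to these towers.

Braud and Carayol \cite{BrC} confirmed this for \emph{safe} schemes. Safety is a
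syntactic restriction under which the trees can be built from finite graphs by
unfoldings and MSO-interpretations \cite{KNU,Cau}, and their proof follows this
construction. It does not reach general schemes: Parys \cite{Par12} found a tree
of order $2$ that no safe scheme of any order generates. To our knowledge, it
has remained open whether unsafe schemes define additional ordinals.

We approach the question with the finite sets interpretations of Colcombet and
L\"oding \cite{CL}. Their idea is to represent an element by a finite set of
nodes of a tree, and then to reduce questions about these sets to questions
about single nodes. The reduction looks at the \emph{important} nodes, those
below which a representation can be varied in many ways.

We obtain two results. Theorem~\ref{thm:important} says that, when a well-order
is represented by finite sets in an arbitrary tree, the important nodes form a
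definable subtree with countably many branches. The Cantor--Bendixson rank of
this subtree bounds the ordinal. The main result, Theorem~\ref{thm:main}, says
that a tree of order $n$ with countably many branches has rank below
$\tau_{n+1}$. To prove it, we represent the nodes of a tree of order $n+1$ by
finite sets of nodes of a tree of order $n$. For unsafe schemes we have no MSO
definition of the sets that occur. We show that they raise the rank by at most
one exponential all the same.

Together, the two theorems give the conjectured bounds for all schemes. They
also determine the ordinals at each level of the tree-automatic hierarchy of
\cite{CL}. A simpler instance of the coding decides the first-order theory of
nested pushdown trees of every level. Kartzow \cite{Kar} had settled levels $1$
and $2$ and left the others open.

Several ingredients come from earlier work. The counting in
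Lemma~\ref{lem:bound} is Delhomm\'e's decomposition method \cite{Del}, which
Rabinovich and Rubin \cite{RR} applied to trees with countably many branches.
Lemma~\ref{lem:thin} removes that hypothesis on the tree; for tree-automatic
orders a related restriction on branching appears in \cite{JKSS}. Lowering the
order of a scheme by removing ground parameters goes back to \cite{KNU}, and has
been done for unsafe schemes in \cite{AK,Par20}. Annotating a scheme with values
in a finite model is taken from \cite{SW}. The new step in the main proof is the
rank estimate of Lemma~\ref{lem:walks}, which holds wherever the erased
parameters were bound.

Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:schemes}
recalls recursion schemes. Section~\ref{sec:results} states the two theorems and
proves the first. The applications follow in Section~\ref{sec:app}. The main
result is proved in Section~\ref{sec:proof}.

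\section{Definitions and elementary results}\label{sec:def}

This section collects what we need about ordinals, trees and interpretations.
All of it is standard.

\subsection{Ordinals and ranks}

The \emph{leading exponent} of an ordinal $\alpha>0$ is the $r$ with
$\omega^r\le\alpha<\omega^{r+1}$. We use Carruth's bounds by natural sums and
products in the following form.

\begin{proposition}[\cite{Car}]\label{prop:carruth}
\begin{enumerate}
\item A well-order covered by finitely many subsets of type below $\omega^r$ has
type below $\omega^r$.
\item If a well-order extends the product order on a finite product of nonempty
well-orders, then its leading exponent is at most the natural sum of theirs.
\end{enumerate}
\end{proposition}

For a topological space $X$, let $X^{(\alpha)}$ be its $\alpha$th
Cantor--Bendixson derivative. The \emph{rank} $\rk X$ is the least $\alpha$ with
$X^{(\alpha)}=\emptyset$. It exists for every subspace of a countable compact
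metric space, and it does not increase when passing to a subspace. If $O$ is
open in $X$, then $O^{(\alpha)}=O\cap X^{(\alpha)}$. Hence the rank of a union
of open sets is the supremum of their ranks, and
\begin{equation}\label{eq:open}
\rk X\le\rk O+\rk{X\setminus O}.
\end{equation}

\subsection{Trees}

Trees are ordered, have bounded degree, and are labelled over a finite alphabet.
The \emph{cone} $t_v$ consists of the node $v$ and its descendants. The
\emph{preorder} lists a node before its descendants, and the cones of its
children from left to right. A \emph{subtree} is a set $S$ of nodes closed under
ancestors, and we write $S_v$ for $S\cap t_v$.

The infinite branches of $S$ form a compact space, two branches being close when
they have a long common prefix. We call $S$ \emph{thin} if this space is
countable, and then write $\rk S$ for its rank. Thus $\rk S=0$ iff $S$ is
finite. Otherwise, by compactness, $\rk S=\delta+1$ for some $\delta$, and the
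$\delta$th derivative is finite. Its elements are the \emph{main branches} of
$S$. A node $v$ on no main branch satisfies $\rk{S_v}\le\delta$.

\subsection{Logic and interpretations}

A tree is a relational structure with its child relations and labels. The
preorder, the finiteness of a set, and each individual node are MSO-definable.

A \emph{finite sets interpretation} \cite{CL} is a tuple of MSO formulas whose
free variables range over finite sets of nodes. One formula defines the universe
of a new structure, and the others define its relations. If the universe
consists of singletons, we speak of an \emph{MSO-interpretation}. First-order
sentences about the new structure translate effectively into MSO sentences about
the tree. The formulas in \cite{CL} are weak monadic. Our upper bounds allow
full MSO, and the interpretations we construct are weak monadic.

Fix $q\ge1$. For a tuple $\bar X$ of sets, $\thy_v(\bar X)$ denotes the MSO
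theory of quantifier rank $q$ of $t_v$, expanded by the traces of these sets.
For tuples of a given length there are finitely many such theories. Note that
$\thy_v(X)$ determines $\thy_v(X,X)$ and $\thy_v(X,\emptyset)$.

\begin{proposition}[composition, cf.\ \cite{She}]\label{prop:comp}
Let $v_1,\dots,v_p$ be pairwise incomparable nodes of $t_u$. If $\bar X$ and
$\bar Y$ agree outside the cones $t_{v_i}$, and
$\thy_{v_i}(\bar X)=\thy_{v_i}(\bar Y)$ for all $i$, then
$\thy_u(\bar X)=\thy_u(\bar Y)$.
\end{proposition}

\section{Recursion schemes}\label{sec:schemes}

Simple types are built from the ground type $o$ with $\to$. Their order is given
by $\ord(o)=0$ and $\ord(\sigma\to\sigma')=\max(\ord(\sigma)+1,\ord(\sigma'))$.
A \emph{scheme} has finitely many ranked terminals, finitely many typed
nonterminals, and a start nonterminal of type $o$. Each nonterminal $G$ has one
rule
\[
G\,z_1\cdots z_r\;\to\;M_G,
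\]
where both sides have type $o$ and $M_G$ is an applicative term over the
terminals, the nonterminals and the $z_i$. The \emph{order} of the scheme is the
largest order of a nonterminal. We assume that terminals occur only with all
their arguments, as $a(N_1,\dots,N_r)$. At positive order this is achieved by
adding nonterminals of order $1$, and at order $0$ it is automatic.

The tree of a closed ground term is obtained by rewriting at the head until a
term $a(N_1,\dots,N_r)$ appears. The root is then labelled $a$, and the trees of
the $N_i$ are attached to it. If no such term appears, the tree is a leaf
$\bot$. A tree is \emph{of order $n$} if it is the tree of the start symbol of a
scheme of order at most $n$. Its \emph{frontier} is the set of leaves other than
$\bot$, ordered from left to right.

\begin{example}\label{ex:tower}
With a binary terminal $f$ and a nullary terminal $e$, consider the rules
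\[
G_0\,x\to f(x,G_0\,x),\qquad G_{k+1}\,x\to f(x,G_{k+1}(G_k\,x)).
\]
The frontier of $G_k\,e$ has type $\omega^{\omega^k}$.
\end{example}

We rely on three known results. The first supplies our lower bounds.

\begin{theorem}[\cite{BrC}]\label{thm:safe}
Every ordinal below $\tau_{n+2}$ is the frontier of a tree generated by a safe
scheme of order at most $n$.
\end{theorem}

\begin{theorem}[reflection, \cite{BCOS}]\label{thm:reflection}
If $t$ is of order $n$ and $\varphi(x)$ is an MSO formula, then $t$ with the
nodes satisfying $\varphi$ marked is of order $n$.
\end{theorem}

We never need to mark the leaves $\bot$. They can be avoided altogether by
putting a unary terminal on top of every right-hand side, which subdivides edges
and turns each $\bot$ into an infinite path.

For the third result, let $D_o=\{0<1\}$, and let $D_{\sigma\to\sigma'}$ be the
finite set of monotone maps from $D_\sigma$ to $D_{\sigma'}$. Interpret each
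terminal as the maximum of its arguments, a nullary terminal as $0$, and the
nonterminals by the least solution of the rules. Write $\val M$ for the value of
$M$. The value of a ground term is the supremum of the values of the finite
approximations of its tree (see \cite{SW}). This gives the following test for
the use of an argument.

\begin{proposition}\label{prop:use}
Let $K$ be a closed term of type $o^\ell\to o$ with $\ell\ge1$. Let
$c,y_2,\dots,y_\ell$ be nullary terminals, where $c$ is distinct from the $y_i$
and occurs neither in $K$ nor in the rules. Then $c$ occurs in the tree of
$K\,c\,y_2\cdots y_\ell$ iff $\val K(1,0,\dots,0)=1$.
\end{proposition}

\section{Ordinals and thin subtrees}\label{sec:results}

We give two bounds. The first reduces well-orders on finite sets to thin
subtrees, and holds in every tree. The second concerns the thin trees generated
by schemes.

\subsection{Important nodes}

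\begin{theorem}\label{thm:important}
Suppose that a finite sets interpretation defines, in a tree $t$, a well-order
of type $\alpha$. Then $t$ has an MSO-definable thin subtree $S$ such that
$\alpha<\omega^{\omega^{\rk S}}$. For an MSO-interpretation,
$\alpha<\omega^{\rk S+1}$.
\end{theorem}

Let $(\D,<)$ be the well-order, which we may assume nonempty. Let $q\ge1$ bound
the quantifier ranks of the two formulas.

For $A\in\D$ and a node $v$, let $[v,A]$ be the family of finite sets that agree
with $A$ outside $t_v$ and have the same theory $\thy_v$ as $A$. By
Proposition~\ref{prop:comp}, $[v,A]\subseteq\D$, and $[v,A]\subseteq[u,A]$ for
every ancestor $u$ of $v$. Deleting the common part outside $t_v$ turns $[v,A]$
into a well-ordered family $L(v,A)$ of subsets of $t_v$. We call it a
\emph{local order} at $v$. The comparison of $B,B'\in[v,A]$ depends only on
$\thy_v(B,B')$, so a local order at $v$ is determined by one theory and one set
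of theories. Hence there are at most $N$ local orders at each node, for a
constant $N$. Let $\alpha(v)$ be the largest of their types.

More generally, let $v_1,\dots,v_p$ be pairwise incomparable. The \emph{box} of
$A$ over these nodes consists of the finite sets that agree with $A$ outside the
cones $t_{v_i}$ and have the same theory as $A$ in each cone. It is a subset of
$\D$, in bijection with the product of the \emph{factors} $L(v_i,A)$. If two
members differ only in the $i$th cone, they compare as in $L(v_i,A)$, because in
the other cones the theory of the pair is that of $(A,A)$. So the order of the
box extends the product order, and each factor embeds into the box.

\begin{definition}
A node $v$ is \emph{important} if $\alpha(v)$ is infinite. We denote by $S$ the
set of important nodes.
\end{definition}

The set $S$ is closed under ancestors. It is MSO-definable: $v$ is important iff,
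for some finite $C$ disjoint from $t_v$, infinitely many nodes belong to members
of $\D$ whose part outside $t_v$ is $C$. Moreover, every important node has an
important child, since $[v,A]$ is a finite union of boxes over the children of
$v$.

The next proof uses the principle behind the combinatorial lemma of \cite{CL}:
only a bounded amount of information passes between two disjoint cones.

\begin{lemma}\label{lem:thin}
The subtree $S$ is thin.
\end{lemma}

\begin{proof}
For $v\in S$, let $r(v)\ge1$ be the leading exponent of $\alpha(v)$. It does not
increase along a branch. Fix $v\in S$ and put $r=r(v)$. We claim that the nodes
$u\in S_v$ with $r(u)=r$ contain no infinite antichain.

Suppose that $u_1,u_2,\dots$ is one. For each $i$, some local order at $v$
contains a family $J_i$ of type $\omega^r$ whose members agree outside
$t_{u_i}$. Passing to a subsequence, we may assume that this is the same local
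order for all $i$. We can thus regard all the $J_i$ as subsets of one family
$[v,A]$, whose type is below $\omega^{r+1}$.

Every nonempty final segment of $J_i$ has type $\omega^r$. So the supremum of
the positions of $J_i$ in $[v,A]$ is a multiple of $\omega^r$, and only finitely
many multiples are available. Hence two of the families, varying below
incomparable nodes $u$ and $u'$, have the same supremum. Neither has a largest
element, so we find
\[
B_1<B'_1<B_2<B'_2<\cdots,
\]
where the $B_i$ agree outside $t_u$ and the $B'_i$ agree outside $t_{u'}$.
Choose $i<j$ with $\thy_u(B_i,B'_1)=\thy_u(B_j,B'_1)$. Since $B'_i$ and $B'_1$
agree on $t_u$, Proposition~\ref{prop:comp} gives $B_i<B'_i$ iff $B_j<B'_i$. The
first is true and the second is false. This proves the claim.

By the claim, only finitely many branches of $S_v$ keep the value $r(v)$
forever. Along every infinite branch of $S$ the value $r$ is eventually
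constant, and there are countably many nodes $v$. So $S$ has countably many
infinite branches.
\end{proof}

\begin{lemma}\label{lem:bound}
For every node $v$, $\alpha(v)<\omega^{\omega^{\rk{S_v}}}$. If $\D$ consists of
singletons, then $\alpha(v)<\omega^{\rk{S_v}+1}$.
\end{lemma}

\begin{proof}
We use induction on $\rk{S_v}$. If it is $0$, then $v$ is not important, because
$S$ has no leaves, and both bounds hold. Let $\rk{S_v}=\delta+1$, and let $m$ be
the number of main branches of $S_v$.

For the first bound, suppose that $[v,A]$ has type at least
$\omega^{\omega^{\delta+1}}$. For each $k\in\{(m+1)^j:0\le j\le mN\}$, let $B_k$
be the member whose predecessors in $[v,A]$ have type
$\omega^{\omega^\delta\cdot k}$. Choose a depth in $t_v$ greater than that of
every node of these finitely many finite sets. Let $v_1,\dots,v_p$ be the nodes
of $t_v$ at this depth. At most $m$ of them lie on main branches.

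As $B_k$ misses the cones $t_{v_i}$, its predecessors in $[v,A]$ form a finite
union of boxes over $v_1,\dots,v_p$. By Proposition~\ref{prop:carruth}(1), one
of the boxes has type $\omega^{\omega^\delta\cdot k}$. Write the leading
exponent of its $i$th factor as $\omega^\delta\cdot e_i+\eta_i$ with
$\eta_i<\omega^\delta$, and call $e_i$ the degree of the factor. Factors embed
into the box, so $e_i\le k$. Proposition~\ref{prop:carruth}(2) gives
$k\le e_1+\dots+e_p$. By the induction hypothesis, $e_i=0$ unless $v_i$ lies on
a main branch.

Thus some local order at one of these at most $m$ nodes has its degree in
$[k/m,k]$. The intervals for our $mN+1$ values of $k$ are disjoint, while there
are at most $mN$ such local orders. This is a contradiction.

For the second bound, suppose that $[v,A]$ has type at least
$\omega^{\delta+2}$. Take $mN+1$ consecutive intervals of type
$\omega^{\delta+1}$, and choose $v_1,\dots,v_p$ as before, deeper than the
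members that delimit them. Each interval is a finite union of boxes, one of
which has type $\omega^{\delta+1}$. Since $\D$ consists of singletons, an
infinite box is the set of all singletons in one cone $t_{v_i}$ that have a
given theory there. By the induction hypothesis, this $v_i$ lies on a main
branch. There are at most $mN$ such boxes, and the intervals are disjoint. This
is again a contradiction.
\end{proof}

The family $\D$ is a finite union of local orders at the root. So
Theorem~\ref{thm:important} follows from the two lemmas and
Proposition~\ref{prop:carruth}(1).

\subsection{Thin trees generated by schemes}

We now state the main result. Its proof occupies Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Every thin tree of order $n$ has rank below $\tau_{n+1}$.
\end{theorem}

The applications use it in the following form.

\begin{corollary}\label{cor:main}
Every MSO-definable thin subtree $S$ of a tree of order $n$ satisfies
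$\rk S<\tau_{n+1}$.
\end{corollary}

\begin{proof}
Mark $S$ using Theorem~\ref{thm:reflection}. In the rules of the resulting
scheme, replace each subterm $a(N_1,\dots,N_r)$ with $a$ unmarked by a nullary
terminal. The new tree is of order $n$ and has the same infinite branches as
$S$.
\end{proof}

\section{Applications}\label{sec:app}

The first two applications establish the bounds announced in the introduction.
The third uses the coding by finite sets directly, and it introduces the
construction of Section~\ref{sec:proof} in a simpler setting.

\subsection{Scattered frontiers}

A linear order is \emph{scattered} if it contains no copy of the rationals. Let
$V_0$ be the class of orders with at most one element. For $\gamma>0$, let
$V_\gamma$ consist of the sums, indexed by a subset of $\mathbb Z$, of orders
from $\bigcup_{\beta<\gamma}V_\beta$. The \emph{Hausdorff rank} of a countable
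scattered order is the least $\gamma$ such that it belongs to $V_\gamma$.

\begin{theorem}\label{thm:scattered}
If the frontier of a tree of order $n$ is scattered, then its Hausdorff rank is
below $\tau_{n+1}$.
\end{theorem}

\begin{proof}
Let $S$ be the definable subtree formed by the frontier and its ancestors.
Suppose that it is not thin. Then it contains nodes $u_s$, for
$s\in\{0,1,2\}^*$, such that $u_{s0},u_{s1},u_{s2}$ are pairwise incomparable
descendants of $u_s$, listed from left to right. Choosing a frontier leaf below
$u_{s1}$ for each $s\in\{0,2\}^*$ gives a copy of the rationals. So $S$ is thin,
and $\rk S<\tau_{n+1}$ by Corollary~\ref{cor:main}.

We show by induction that the frontier of $t_v$ is a finite sum of orders from
$V_{\rk{S_v}}$. This is clear for rank $0$. Let $\rk{S_v}=\delta+1$. After
cutting at a depth where the main branches have separated, it suffices to treat
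a node on exactly one of them. The cones hanging to the left of this branch form
a sequence of type at most $\omega$, and those to the right form the reverse of
such a sequence. The frontier of each of these cones is a finite sum of orders
from $V_\delta$. We obtain a sum of two orders from $V_{\delta+1}$.

The Hausdorff rank is therefore at most $\rk S+1<\tau_{n+1}$.
\end{proof}

The bound is optimal by Theorem~\ref{thm:safe}, since $\omega^\beta$ has
Hausdorff rank $\beta$.

\subsection{The ordinals of each order}

\begin{theorem}\label{thm:ordinals}
Let $n\ge0$ and let $\alpha$ be an ordinal.
\begin{enumerate}
\item $\alpha$ is the frontier of a tree of order $n$ iff it is
MSO-interpretable in such a tree iff $\alpha<\tau_{n+2}$.
\item $\alpha$ is finite sets interpretable in a tree of order $n$ iff
$\alpha<\tau_{n+3}$.
\end{enumerate}
In both cases safe schemes suffice.
\end{theorem}

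\begin{proof}
A frontier is given by an MSO-interpretation. The upper bounds follow from
Theorem~\ref{thm:important} and Corollary~\ref{cor:main}, because
$\rk S<\tau_{n+1}$ implies $\omega^{\rk S+1}<\tau_{n+2}$ and
$\omega^{\omega^{\rk S}}<\tau_{n+3}$. The lower bound in (1) is
Theorem~\ref{thm:safe}.

Let $\alpha<\tau_{n+3}$, and choose $\beta<\tau_{n+2}$ with
$\alpha<\omega^\beta$. As $\omega\cdot\beta<\tau_{n+2}$, some safe tree of order
$n$ has frontier $\omega\cdot\beta$. Compare the finite subsets of this frontier
by the largest element of their symmetric difference. The resulting order has
type $2^{\omega\cdot\beta}=\omega^\beta$. Its initial segment of type $\alpha$
is definable, since every finite set of nodes is.
\end{proof}

In particular, $\varepsilon_0=\sup_k\tau_k$ is not finite sets interpretable in
the tree of any scheme. Level $n+1$ of the tree-automatic hierarchy of \cite{CL}
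consists of the finite sets interpretations of safe trees of order $n$. Its
ordinals are therefore exactly those below $\tau_{n+3}$, which for $n=0$ is
Delhomm\'e's theorem. Ordinals also separate the orders of general schemes, and
so give another proof that this hierarchy of trees is strict \cite{KP}. We
obtain bounds only, and make no claim about computing the ordinal of a given
scheme.

\subsection{Nested pushdown trees}\label{sub:npt}

A stack of level $0$ is a symbol of a finite alphabet. A stack of level $k+1$ is
a nonempty sequence of stacks of level $k$. A \emph{pushdown system of level
$n\ge1$} has finitely many states and labelled transitions. A transition tests
the state and the topmost symbol, sets a new state, and may perform one
operation of level at most $n$. A push of level $1$ adds a given symbol. A push
of level $k\ge2$ duplicates the topmost stack of level $k-1$. A pop of level $k$
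removes the topmost stack of level $k-1$, provided that no stack becomes empty.
Runs start in a fixed state, with a stack containing one fixed symbol.

The \emph{nested pushdown tree} of the system has the finite runs as its
elements, and has labelled edges for extension by one transition. It also has a
\emph{jump} from $\rho$ to $\rho'$ whenever $\rho'$ continues $\rho$ by a push
of level $n$ and ends with the matching pop. These structures were introduced in
\cite{ACM} for level $1$ and in \cite{Kar} in general. They are first-order
interpretable in collapsible pushdown graphs of level $n+1$ \cite{Kar}. This
does not settle their first-order theory, as that of collapsible pushdown graphs
can be undecidable from level $3$ on \cite{Bro}.

\begin{theorem}\label{thm:npt}
The first-order theory of a nested pushdown tree of any level, expanded by the
ancestor relation, is decidable, uniformly in the pushdown system.
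\end{theorem}

\begin{proof}
We construct a tree $t$. Apart from some leaves called exits, each node $x$
carries a state and a stack $s$ of level $n-1$. The root carries the initial
state and the initial stack of level $n-1$. For each transition $d$ whose test
succeeds at $x$, there are the following children.
\begin{itemize}
\item If $d$ performs no operation of level $n$ and is applicable to $s$, there
is a child $xd$ carrying the resulting state and stack.
\item If $d$ is a push of level $n$, there is a child $xd$ carrying the new
state and the new topmost stack of level $n-1$. To its right, for each state
$p$, there is a child $x(d,p)$ carrying $p$ and $s$.
\item If $d$ is a pop of level $n$, there is an exit $xd$.
\end{itemize}
With its edges labelled by $d$ or $(d,p)$, this tree is the unfolding of the
configuration graph of a pushdown system of level $n-1$, or of a finite graph if
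$n=1$. Its MSO theory is thus uniformly decidable \cite{Cau,CW}.

A run is followed in $t$ as follows. On a transition $d$, move from the current
node $x$ to $xd$. If $d$ is a pop of level $n$ with new state $p$, make one more
move, to $z(d',p)$. Here the edge from $z$ to $zd'$ is the last edge on the path
to $x$ labelled by a push of level $n$; edges $(d,p)$ do not count as pushes. By
induction on the run, the current node carries the current state and the topmost
stack of level $n-1$, and the push edges above it are the unmatched pushes of
level $n$. In particular, $z$ exists exactly when the pop is allowed. So runs
correspond bijectively to the sequences of moves that start at the root and do
not end at an exit.

Every move goes forward in the preorder. A run is therefore determined by the
finite set of nodes it visits, which we take as its code. A finite set is a code
iff it contains the root, its last node is not an exit, and any two consecutive
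members are related by a move. This is expressible in weak MSO.

A run with code $X$ is an ancestor of one with code $Y$ iff $X$ is an initial
segment of $Y$ in the preorder. The edges are the immediate extensions, and the
transition used is read from the first new node. There is a jump from $X$ to $Y$
iff $X$ is an initial segment of $Y$ and the last node of $Y$ has the form
$x(d,p)$, where $x$ is the last node of $X$. We have described a finite sets
interpretation in $t$, and decidability follows.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The proof of Theorem~\ref{thm:main} is an induction on the order.
Subsection~\ref{sub:frames} introduces the trees in which computations are
coded, and Subsection~\ref{sub:walks} compares the ranks.
Subsection~\ref{sub:scheme} associates such a tree with a scheme, and
Subsection~\ref{sub:lower} shows that it has lower order.
Subsection~\ref{sub:end} concludes.

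\subsection{First definitions and presentation of the proof}\label{sub:frames}

In Section~\ref{sub:npt}, a computation leaving a call always returned to the
nearest pending one. In an unsafe scheme it may return to a call much further
up. We therefore impose no rule on the choice of that call.

\begin{definition}
A \emph{frame tree} is a tree $F$ with distinguished nodes called \emph{calls}
and distinguished leaves called \emph{exits}. A call has two children: its
\emph{body} on the left and its \emph{continuation} on the right. Each exit has
a \emph{target}, which is a call whose body is an ancestor of the exit or the
exit itself.

A \emph{move} leads from a call to its body, from an exit to the continuation of
its target, or from any other node to one of its children. A \emph{walk} is a
finite or infinite sequence of nodes connected by moves. The frame tree is
\emph{trim} if every node is reached by a walk from the root.
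\end{definition}

Two properties of walks are used throughout.
\begin{itemize}
\item[(W1)] Every move goes forward in the preorder. Hence a walk repeats no
node, and never returns to a cone that it has left.
\item[(W2)] A walk can enter a cone $F_v$ only at $v$.
\end{itemize}
For (W2), observe that if a continuation lies strictly below $v$, then its call
lies in $F_v$, and so do all the exits with that target.

By (W1), a finite walk is determined by its set of nodes. The nodes of a tree of
order $n+1$ will be represented by such finite sets in a frame tree of order
$n$. The targets are not part of the labelling of that tree, so the rank
estimate must hold for arbitrary targets.

Let $\Omega_v$ be the space of infinite walks that start at $v$ and stay in
$F_v$, with the prefix topology. We write $\Omega$ when $v$ is the root. These
spaces are compact. If $F$ is trim, each $\Omega_v$ embeds into $\Omega$.

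\subsection{The rank of the walks}\label{sub:walks}

In this subsection $F$ is trim and $\Omega$ is countable. We first consider
walks confined to finitely many cones.

\begin{lemma}\label{lem:sum}
Let $v_1,\dots,v_p$ be pairwise incomparable nodes of $F_u$, listed from left to
right. Let $X\subseteq\Omega_u$, and suppose that only finitely many nodes
outside the cones $F_{v_i}$ are visited by members of $X$. Then
\[
\rk X\le\rk{\Omega_{v_p}}+\dots+\rk{\Omega_{v_1}}.
\]
\end{lemma}

\begin{proof}
If $p=0$, then $X$ is empty by (W1). Otherwise, let $O$ be the open set of walks
in $X$ that visit $v_p$. Such a walk stays in $F_{v_p}$ from then on, since
after leaving that cone it would have only finitely many nodes available.
Splitting $O$ according to the prefix that ends at $v_p$ writes it as a union of
open sets, each of which embeds into $\Omega_{v_p}$. So
$\rk O\le\rk{\Omega_{v_p}}$. By (W2), the walks in $X\setminus O$ avoid
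$F_{v_p}$. We conclude by induction on $p$ and inequality~\eqref{eq:open}.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:walks}
The tree $F$ is thin, and $\rk\Omega<\omega^{\rk F}$.
\end{lemma}

\begin{proof}
Let $x'$ be a child of $x$. A walk from the root to $x'$ passes through $x$ by
(W2), so there is a walk from $x$ to $x'$. It stays in $F_x$ by (W1). Given an
infinite branch $b$, we can concatenate such walks to obtain an infinite walk
through all the nodes of $b$. This walk eventually stays in the cone of each
node of $b$, and thus determines $b$. Since $\Omega$ is countable, $F$ is thin.

Moreover, along any infinite branch, all but finitely many pairs of consecutive
nodes are joined by exactly one walk. Otherwise the concatenations would give
uncountably many elements of $\Omega$.

We prove $\rk{\Omega_v}<\omega^{\rk{F_v}}$ by induction on $\rk{F_v}$. If $F_v$
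is finite, then $\Omega_v$ is empty. Let $\rk{F_v}=\delta+1$. By the induction
hypothesis, $\rk{\Omega_y}<\omega^\delta$ for every node $y\in F_v$ that lies on
no main branch of $F_v$.

Let $b$ be a main branch. Take $u$ on $b$ deep enough that no other main branch
passes through $u$, and that consecutive nodes of $b$ from $u$ on are joined by
exactly one walk. By (W2), there is then exactly one walk from $u$ to each later
node of $b$. These walks are prefixes of a single $w\in\Omega_u$. We claim that
\begin{equation}\label{eq:main}
\rk{\Omega_u}\le\omega^\delta+1 .
\end{equation}

Let $\pi$ be a finite walk from $u$ that is not a prefix of $w$, and let $X_\pi$
be the open set of its extensions in $\Omega_u$. Choose a node $x$ of $b$ deeper
than all the nodes of $\pi$. No member of $X_\pi$ visits $x$, for its prefix
ending at $x$ would be a prefix of $w$ and would extend $\pi$. By (W2), the
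members of $X_\pi$ avoid $F_x$. They are therefore confined to the finite path
from $u$ to $x$ and the finitely many cones hanging off this path. The roots of
these cones lie on no main branch. Lemma~\ref{lem:sum} bounds $\rk{X_\pi}$ by a
finite sum of ordinals below $\omega^\delta$, so $\rk{X_\pi}<\omega^\delta$.

The sets $X_\pi$ cover $\Omega_u\setminus\{w\}$. Hence the derivative of
$\Omega_u$ of order $\omega^\delta$ is contained in $\{w\}$, which proves
\eqref{eq:main}.

Finally, choose a depth in $F_v$ at which \eqref{eq:main} holds for the node of
every main branch. Apply Lemma~\ref{lem:sum} to $\Omega_v$ and all the nodes at
this depth. It bounds $\rk{\Omega_v}$ by a finite sum of ordinals that are at
most $\omega^\delta+1$. This sum is below $\omega^{\delta+1}$.
\end{proof}

\subsection{The frame tree of a scheme}\label{sub:scheme}

Fix a scheme of order at most $n+1$, with tree $t$. Every type has a unique form
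\[
\sigma=\sigma_1\to\dots\to\sigma_k\to o^\ell\to o,
\qquad\text{with $k=0$ or $\sigma_k\ne o$.}
\]
We call the first $k$ arguments \emph{proper} and the last $\ell$
\emph{trailing}. Some proper arguments may have type $o$. The type, and any term
of this type, is \emph{flat} if $k=0$. We write a rule as
$G\,\bar z\,\bar x\to M_G$, with $\bar z$ proper and $\bar x$ trailing.

We build a frame tree $F^+$ in which trailing arguments are not substituted. A
trailing argument is stored as the continuation of a call, and the call itself
serves as a \emph{name} for it. Names are treated as nullary terminals. Each
node is annotated with a pair $(K,\bar y)$, where $K$ is a closed flat term,
possibly containing names, and $\bar y$ is a list of names such that $K\bar y$
has type $o$. The root is annotated with the start symbol and the empty list
$()$. There are four cases.
\begin{enumerate}
\item If $K=a(N_1,\dots,N_r)$ for an original terminal $a$, the children are
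annotated with $(N_1,()),\dots,(N_r,())$.
\item If $K=G\,\bar H$, where $\bar H$ lists exactly the proper arguments, the
only child is annotated with $(M_G[\bar H/\bar z,\bar y/\bar x],())$.
\item If $K=K'N$ with $K'$ flat, the node is a call $c$. Its body is annotated
with $(K',c\,\bar y)$, and its continuation with $(N,())$.
\item If $K$ is a name $c$, the node is an exit with target $c$.
\end{enumerate}
By induction, a name $c$ occurs only in the cone of the body of $c$. So $F^+$ is
a frame tree.

\begin{lemma}\label{lem:simulation}
If $t$ is thin, then the space $\Omega$ of $F^+$ is countable and
$\rk t\le\rk\Omega$. Furthermore, in case~3, some walk leads from $c$ to its
continuation iff $\val{K'}(1,0,\dots,0)=1$, where names have value $0$.
\end{lemma}

\begin{proof}
The \emph{meaning} of a node annotated with $(K,\bar y)$ is the term obtained
from $K\bar y$ by replacing each name with the meaning of its continuation. This
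is well defined, because the continuation of $c$ contains only names of calls
strictly above $c$. A move in case~1 passes from the meaning to one of its
arguments. A move in case~2 rewrites the meaning at the head. Moves in cases~3
and~4 leave it unchanged.

Moves of the last two kinds cannot follow one another forever. Consecutive exits
have higher and higher targets. After a call, the term is smaller and not of
ground type, so only another call or case~2 can follow.

Walks from the root therefore perform the evaluation that defines $t$, their
only choices being the choices of a child in $t$. The infinite walks correspond
to the infinite branches of $t$ and to its leaves $\bot$. Thus $\Omega$ is
countable when $t$ is thin. The map sending a branch of $t$ to its walk is a
continuous injection of a compact space, hence an embedding.

For the last assertion, apply the same argument inside the cone of the body of
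$c$, leaving $c$ and the names above it unreplaced. Walks in this cone evaluate
$K'c\,\bar y$. One of them reaches an exit with target $c$ iff $c$ occurs in the
tree of this term. Now use Proposition~\ref{prop:use}.
\end{proof}

Let $F$ be the part of $F^+$ reached by walks from the root. By (W2) it is a
subtree. A call whose continuation is not reached becomes an ordinary node with
one child. Then $F$ is a trim frame tree with the same space $\Omega$. We label
the nodes of case~1 by their terminal, the remaining calls by $\call$, the exits
by $\exit$, and all other nodes by $\step$.

\subsection{Lowering the order}\label{sub:lower}

\begin{lemma}\label{lem:lower}
The labelled tree $F$, without its targets, is of order $n$.
\end{lemma}

\begin{proof}
We erase the trailing parameters. To decide which continuations to keep, we
specialise every term to the values of its proper arguments. For $\sigma$ as in
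Subsection~\ref{sub:scheme}, put
\[
I(\sigma)=D_{\sigma_1}\times\dots\times D_{\sigma_k},\qquad
\sigma^\dagger=(\sigma_1^\dagger)^{|I(\sigma_1)|}\to\dots\to
(\sigma_k^\dagger)^{|I(\sigma_k)|}\to o,
\]
where an exponent denotes a repeated argument. Fix an enumeration of each finite
set $I(\sigma)$. If $\sigma$ is flat, then $I(\sigma)$ is a singleton and
$\sigma^\dagger=o$. Otherwise $\sigma_k$ has positive order. Induction gives
$\ord(\sigma^\dagger)=\max(\ord(\sigma)-1,0)$ in both cases.

For each nonterminal $G$ or proper parameter $z$ of type $\sigma$, and each
$d\in I(\sigma)$, introduce a nonterminal $G_d$ or a parameter $z_d$ of type
$\sigma^\dagger$. Let $\eta$ assign values to the proper parameters. Trailing
parameters and names always have value $0$. For a term $M$ of type $\sigma$ and
$d\in I(\sigma)$, we define a term $M^{\eta,d}$ of type $\sigma^\dagger$,
omitting $d$ when $\sigma$ is flat:
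\begin{align*}
G^{\eta,d}&=G_d,\qquad z^{\eta,d}=z_d,\\
y^{\eta}&=\exit\quad\text{for a trailing parameter or a name $y$},\\
a(N_1,\dots,N_r)^{\eta}&=a(N_1^{\eta},\dots,N_r^{\eta}).
\end{align*}
If $K$ is not flat and $H$ has type $\sigma'$, then
\[
(K\,H)^{\eta,d}=K^{\eta,(\val H_\eta,\,d)}\;(H^{\eta,e})_{e\in I(\sigma')} .
\]
If $K$ is flat, then
\[
(K\,N)^{\eta}=
\begin{cases}
\call(K^{\eta},N^{\eta})&\text{if }\val K_\eta(1,0,\dots,0)=1,\\
\step(K^{\eta})&\text{otherwise.}
\end{cases}
\]
For a rule $G\,z_1\cdots z_k\,\bar x\to M_G$ and $d=(d_1,\dots,d_k)$, the new
scheme has the rule
\[
G_d\;((z_1)_e)_e\cdots((z_k)_e)_e\;\to\;\step(M_G^{\eta}),
\qquad\text{where }\eta(z_i)=d_i .
\]
Its start symbol is the translation of the old one, and its order is at most
$n$.

We write $\emptyset$ for the empty assignment. Let the $H_i$ be closed terms,
possibly containing names, and put $\eta(z_i)=\val{H_i}$. Then
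\begin{equation}\label{eq:subst}
\bigl(M[\bar H/\bar z,\bar y/\bar x]\bigr)^{\emptyset,d}
=M^{\eta,d}\bigl[H_i^{\emptyset,e}/(z_i)_e\bigr]_{i,e}.
\end{equation}
This follows by induction on $M$. The substitution preserves the type of every
subterm and, by the choice of $\eta$, its value. These determine which clause of
the translation applies and which indices it uses.

Consider now a node of $F$ annotated with $(K,\bar y)$. We check that head
rewriting of $K^\emptyset$ produces the label of this node, applied to the terms
associated in the same way with its children. In cases~1 and~4 this is the
definition. In case~2 it follows from the new rule and \eqref{eq:subst}. In
case~3 it follows from the last assertion of Lemma~\ref{lem:simulation}, since
the translation keeps the continuation exactly when a walk reaches it. Hence the
new scheme generates $F$.
\end{proof}

For instance, the second rule of Example~\ref{ex:tower} becomes the rule of
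order $0$
\[
G_{k+1}\to\step\bigl(f(\exit,\call(G_{k+1},\call(G_k,\exit)))\bigr).
\]

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:end}

Let $t$ be a thin tree of order $0$. It has finitely many cones up to
isomorphism. Every successor ordinal $\beta+1\le\rk t$ is the rank of a cone:
take a branch that is isolated in the $\beta$th derivative, and a sufficiently
deep node on it. Hence $\rk t<\omega=\tau_1$.

Assume the theorem for $n$, and let $t$ be a thin tree of order $n+1$. Let $F$
be the trim frame tree of a scheme generating it. By Lemma~\ref{lem:simulation},
$\Omega$ is countable and $\rk t\le\rk\Omega$. By Lemma~\ref{lem:walks}, $F$ is
thin and $\rk\Omega<\omega^{\rk F}$. By Lemma~\ref{lem:lower}, $F$ is of order
$n$, so the induction hypothesis gives $\rk F<\tau_{n+1}$. Therefore
\[
\rk t<\omega^{\rk F}<\omega^{\tau_{n+1}}=\tau_{n+2}.
\]
This completes the proof.\qed

\begin{thebibliography}{99}

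\bibitem{ACM} R.~Alur, S.~Chaudhuri, and P.~Madhusudan. Languages of nested
trees. In \emph{CAV}, 2006.

\bibitem{AK} K.~Asada and N.~Kobayashi. On word and frontier languages of unsafe
higher-order grammars. In \emph{ICALP}, 2016.

\bibitem{BlC} S.~L. Bloom and C.~Choffrut. Long words: the theory of
concatenation and $\omega$-power. \emph{Theoret. Comput. Sci.} 259, 2001.

\bibitem{BE10} S.~L. Bloom and Z.~\'Esik. Algebraic ordinals. \emph{Fund.
Inform.} 99, 2010.

\bibitem{BE11} S.~L. Bloom and Z.~\'Esik. Algebraic linear orderings.
\emph{Internat. J. Found. Comput. Sci.} 22, 2011.

\bibitem{BrC} L.~Braud and A.~Carayol. Linear orders in the pushdown hierarchy.
In \emph{ICALP}, 2010.

\bibitem{Bro} C.~Broadbent. The limits of decidability for first order logic on
CPDA graphs. In \emph{STACS}, 2012.

\bibitem{BCOS} C.~Broadbent, A.~Carayol, C.-H.~L. Ong, and O.~Serre. Recursion
schemes and logical reflection. In \emph{LICS}, 2010.

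\bibitem{CW} A.~Carayol and S.~W\"ohrle. The Caucal hierarchy of infinite graphs
in terms of logic and higher-order pushdown automata. In \emph{FSTTCS}, 2003.

\bibitem{Car} P.~W. Carruth. Arithmetic of ordinals with applications to the
theory of ordered Abelian groups. \emph{Bull. Amer. Math. Soc.} 48, 1942.

\bibitem{Cau} D.~Caucal. On infinite terms having a decidable monadic theory. In
\emph{MFCS}, 2002.

\bibitem{CL} T.~Colcombet and C.~L\"oding. Transforming structures by set
interpretations. \emph{Log. Methods Comput. Sci.} 3(2:4), 2007.

\bibitem{Del} C.~Delhomm\'e. Automaticit\'e des ordinaux et des graphes
homog\`enes. \emph{C. R. Math. Acad. Sci. Paris} 339, 2004.

\bibitem{Hus} M.~Huschenbett. The rank of tree-automatic linear orderings. In
\emph{STACS}, 2013. arXiv:1204.3048.

\bibitem{JKSS} S.~Jain, B.~Khoussainov, P.~Schlicht, and F.~Stephan.
Tree-automatic scattered linear orders. \emph{Theoret. Comput. Sci.} 626, 2016.

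\bibitem{Kar} A.~Kartzow. First-order logic on higher-order nested pushdown
trees. \emph{ACM Trans. Comput. Log.} 14, 2013.

\bibitem{KP} A.~Kartzow and P.~Parys. Strictness of the collapsible pushdown
hierarchy. In \emph{MFCS}, 2012.

\bibitem{KNU} T.~Knapik, D.~Niwi\'nski, and P.~Urzyczyn. Higher-order pushdown
trees are easy. In \emph{FoSSaCS}, 2002.

\bibitem{Ong} C.-H.~L. Ong. On model-checking trees generated by higher-order
recursion schemes. In \emph{LICS}, 2006.

\bibitem{Par12} P.~Parys. On the significance of the collapse operation. In
\emph{LICS}, 2012.

\bibitem{Par20} P.~Parys. Higher-order nonemptiness step by step. In
\emph{FSTTCS}, 2020.

\bibitem{RR} A.~Rabinovich and S.~Rubin. Interpretations in trees with countably
many branches. In \emph{LICS}, 2012.

\bibitem{SW} S.~Salvati and I.~Walukiewicz. Using models to model-check
recursive schemes. \emph{Log. Methods Comput. Sci.} 11(2), 2015.

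\bibitem{She} S.~Shelah. The monadic theory of order. \emph{Ann. of Math.} 102,
1975.

\end{thebibliography}
\end{document}
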